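# Tamed to compatible: Symplectic forms via a Hardy inequality

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Let $X$ be a compact 4-manifold with self-dual second Betti number one and with a symplectic form $\omega$. We give a short proof that every $\omega$-tamed almost complex structure is compatible with a symplectic form cohomologous to $\omega$. This contains Taubes's theorem on generic structures. We follow the approach through positive currents, but replace its geometric measure theory by a Hardy inequality and an integration by parts.

## 1. Introduction

Let $X$ be a compact 4-manifold without boundary, and let $\omega$ be a symplectic form on $X$. Orient $X$ by $\omega\wedge\omega$. An almost complex structure $J$ is *tamed* by $\omega$ if $\omega(v,Jv)>0$ for all $v\ne0$. It is *compatible* with $\omega$ if also $\omega(J\cdot,J\cdot)=\omega$. Donaldson [D] asked whether a tamed $J$ is always compatible with some symplectic form. Write $b^{2+}$ for the positive index of the intersection form.

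**Theorem 1**: *If $b^{2+}=1$, then every $\omega$-tamed almost complex structure on $X$ is compatible with a symplectic form cohomologous to $\omega$.*

Taubes [T1], [T2] proved this for generic $J$, with the statement about the class when $[\omega]$ is rational. Neither restriction is needed here.

The proof runs as follows. If the theorem fails, Hahn–Banach gives a closed current $T=P+Q$ with $P$ non-negative and non-zero, $Q$ anti-invariant, and $T(\omega)\le0$. If $T$ were smooth, its self-intersection would be at least $\|Q\|^2$, and the Lorentzian signature of $H^2(X;\mathbb R)$ would give a contradiction. This inequality can fail for currents, as an exceptional curve shows. It becomes true after a closed, non-negative piece of $P$ is removed, and that piece pairs non-negatively with $\omega$.

Section 1a states three propositions and Section 1b deduces Theorem 1 from them. Sections 2 and 3 prove the propositions. Section 4, which Theorem 1 does not need, treats arbitrary $b^{2+}$.

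Gromov [G], for $\mathbb{CP}^2$, and Taubes obtain compatible forms by averaging pseudoholomorphic curves. The Hahn–Banach method is due to Sullivan [Su] and Harvey–Lawson [HL]; Buchdahl [B] and Lamari [L] used positive currents to construct Kähler metrics on surfaces. Tan, Wang, Zhou and Zhu [TWZZ] state Theorem 1 and argue by almost complex versions of theorems of Siu and Demailly. See [O] for questions that have been raised about their local estimates.

The closest earlier work is OpenAI's preprint [O]. It answers Donaldson's question for all $b^{2+}$, and deduces Theorem 1 with the help of a cone theorem of Li and Zhang [LZ]. The outline used here is that of [O]: separate, smooth with a resolvent, prove quadratic mass growth and $Q\in L^2$, and remove a closed piece. The simplifications are these.

- In [O], mass growth comes from pointwise singular integral estimates, and the bound on $Q$ from a heat kernel expansion. Here both come at once from three inequalities at a single scale. Positivity of the smoothing comes from the maximum principle.
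- In [O], the piece removed is the part of $P$ with positive density. Its closedness is the principal step, and uses an angular estimate for pairs of complex lines, the existence of densities, planar tangent measures and a transverse moment estimate. None of these is needed here. We cut off where a Newtonian potential is large, and Lemma 3.2 controls the cut-off.
- The cohomology class is prescribed from the start, so no cone theorem is used.

Some other ideas are borrowed. The cut-off is modelled on the proof of the Skoda–El Mir theorem (see [De, Chapter III]). The test function of Section 2b is a smoothing of Chirka's function, and taking the logarithm of a potential echoes Rosay's log-log functions; see [R] for both. For integrable $J$, $L^2$ bounds like that for $Q$ go back to Fornæss and Sibony [FS], and a related decomposition is due to Chiose and Toma [CT].

We use Hodge theory, $L^2$ elliptic estimates, Sobolev's inequality, and two standard kernel bounds on a closed, connected Riemannian 4-manifold. A pseudodifferential operator of order $-2$ is given by a kernel that is $O(\operatorname{dist}^{-2})$ (see [Ta, §0.2]). The Green's function of $1+d^*d$ on functions lies between two positive multiples of $\operatorname{dist}^{-2}$.

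Throughout, $X$ is connected, as is automatic when $b^{2+}=1$. The $L^2$ norm is $\|\cdot\|$. The symbol $c_0$ denotes a positive constant that may change from line to line. It may depend on the current under discussion, but not on the parameters $r$ and $n$ or on a point of $X$.

### a) The currents

*Part 1*: Fix an $\omega$-tamed $J$ and use the metric $g(v,w)=\frac12(\omega(v,Jw)+\omega(w,Jv))$. Let $\Delta$ be the Hodge Laplacian and $G$ its Green's operator.

A 2-form $\varphi$ is *invariant* if $\varphi(J\cdot,J\cdot)=\varphi$, and *anti-invariant* if $\varphi(J\cdot,J\cdot)=-\varphi$. Let $\Pi$ be the projection onto the anti-invariant forms. These forms are self-dual, and their wedge product with an invariant form is zero. The invariant part of $\omega$ is $F=g(J\cdot,\cdot)$, and the self-dual forms are spanned by $F$ and the anti-invariant forms. Thus $\omega$ is self-dual and harmonic, and $[\omega]\cdot[\omega]=\|\omega\|^2>\|\Pi\omega\|^2$.

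An invariant form $p$ is *non-negative* if $p(v,Jv)\ge0$ for all $v$. At a given point, such a form is $\lambda_1\theta^1\wedge\theta^2+\lambda_2\theta^3\wedge\theta^4$ in some unitary coframe, with $\lambda_1,\lambda_2\ge0$. Its trace is $\operatorname{tr}p=\langle p,F\rangle=\lambda_1+\lambda_2\ge|p|$. The wedge product of two non-negative forms is non-negative.

Set $d^cf=-df\circ J$. The form $df\wedge d^cf$ is non-negative, and the coframe above shows that

$$|df\wedge p|^2\le(\operatorname{tr}p)\,*(df\wedge d^cf\wedge p).\tag{1.1}$$

*Part 2*: A *current* is a 2-form $T$ with distribution coefficients. It acts on smooth 2-forms by $T(\varphi)=\int T\wedge\varphi$. A current $P$ is *non-negative* if it is invariant and $P(\varphi)\ge0$ for all non-negative $\varphi$. Its *trace* is the measure $\mu$ defined by $\int f\,d\mu=P(fF)$. Then $|P(\varphi)|\le\int|\varphi|\,d\mu$ and $P(\omega)=\mu(X)$. Call $P$ *diffuse* if

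$$\lim_{r\to0}r^{-2}\mu(B_r(x))=0\quad\text{for $\mu$-almost every }x,$$

where $B_r(x)$ is the open ball of radius $r$ about $x$.

Call a current $T$ *admissible* if it is closed and $T=P+Q$ with $P$ non-negative and $Q$ anti-invariant. The following propositions hold for any $b^{2+}$.

**Proposition 1.1**: *Let $T=P+Q$ be admissible. Then $Q\in L^2$. For each small $r>0$ there is a closed $C^3$ form $\tau=p+q+e$, cohomologous to $T$, with these properties:*

- *$p$ is non-negative, $q$ is anti-invariant and $e$ is invariant.*
- *$\|q\|+r\|p\|+r^{-1}\|e\|\le c_0$.*
- *As $r\to0$, $p\to P$ weakly as measures and $q\to Q$ weakly in $L^2$.*

**Proposition 1.2**: *If $T=P+Q$ is admissible and $P$ is diffuse, then $\|Q\|^2\le[T]\cdot[T]$.*

**Proposition 1.3**: *If $T=P+Q$ is admissible, then $P=P'+P''$ with $P'$ and $P''$ non-negative, $P'$ diffuse and $P''$ closed.*

### b) The proof of Theorem 1

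*Part 1*: We first correct anti-invariant parts by exact forms, as in [T1, Section 1b]. If $\psi$ is self-dual, then the self-dual part of $dd^*\psi$ is $\frac12\Delta\psi$. Given a smooth anti-invariant form $\sigma$, let $t$ be the constant for which $\sigma-tF$ is $L^2$-orthogonal to $\omega$. Since $b^{2+}=1$, the self-dual form $\sigma-tF$ is orthogonal to all harmonic forms. Hence

$$K\sigma=2dd^*G(\sigma-tF)$$

is exact, and $\Pi K\sigma=\sigma$. The map $K$ is linear and continuous in the $C^\infty$ topology.

*Part 2*: Let $\mathcal Z$ be the affine space of smooth, closed, invariant forms in the class $[\omega]$. It contains $\omega-K\Pi\omega$. Suppose the theorem fails. Then $\mathcal Z$ misses the convex cone of positive definite invariant forms, which is open in the supremum norm.

By Hahn–Banach, there is a non-zero continuous functional $P$ on smooth invariant forms with $P\ge0$ on this cone and $P\le0$ on $\mathcal Z$. Being bounded above on $\mathcal Z$, it vanishes on exact invariant forms. Extend it by zero on anti-invariant forms to get a non-negative current, and set

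$$T(\varphi)=P(\varphi-K\Pi\varphi).$$

This current vanishes on exact forms and agrees with $P$ on invariant forms. So $T=P+Q$ is admissible. Moreover $T(\omega)\le0$.

*Part 3*: Split $P$ by Proposition 1.3. The current $T'=T-P''=P'+Q$ is admissible, and $T'(\omega)\le T(\omega)\le0$. The intersection form is Lorentzian, so the reversed Cauchy–Schwarz inequality and Proposition 1.2 give

$$T'(\omega)^2\ge([T']\cdot[T'])\,\|\omega\|^2\ge\|Q\|^2\|\omega\|^2.$$

Therefore

$$-\|Q\|\,\|\omega\|\ \ge\ T'(\omega)\ \ge\ P'(\omega)-\|Q\|\,\|\Pi\omega\|.$$

Since $P'(\omega)\ge0$ and $\|\Pi\omega\|<\|\omega\|$, this forces $Q=0$. But then $T(\omega)=P(\omega)>0$, a contradiction. ∎

## 2. Smoothing an admissible current

This section proves Propositions 1.1 and 1.2. Fix an admissible current $T=P+Q$, and let $\mu$ be the trace of $P$.

### a) Two resolvents

We compare a smoothing that preserves closedness with one that preserves positivity. Let $\nabla^g$ be the Levi-Civita connection. The connection $\nabla=\nabla^g-\frac12J\nabla^gJ$ preserves $g$ and $J$. Set $D=\nabla^*\nabla$ on 2-forms; this operator commutes with $\Pi$ and $*$. For $0<r\le1$, define

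$$L=(1+r^2\Delta)^k,\qquad M=(1+r^2D)^k,\qquad \|\varphi\|_r=\sum_{j\le2k}r^j\|\nabla^j\varphi\|.$$

Here $k\ge2$ is fixed, and is so large that $L^{-1}T$ and $M^{-1}P$ are $C^3$. Elliptic estimates for $D$ and the spectral theorem give $r^j\|\nabla^j\varphi\|\le c_0r^j\|(1+D)^{j/2}\varphi\|\le c_0\|M\varphi\|$ for $j\le2k$. Thus

$$c_0^{-1}\|\varphi\|_r\le\|M\varphi\|\le c_0\|\varphi\|_r.\tag{2.1}$$

Define

$$\tau=L^{-1}T,\qquad p=M^{-1}P,\qquad q=\Pi\tau,\qquad e=\tau-p-q,\qquad N=\|q\|+r\|p\|.$$

The form $\tau$ is closed and has the same harmonic part as $T$. The forms $p$ and $e$ are invariant.

**Lemma 2.1**: *The form $p$ is non-negative. If $r$ is small, then $\|e\|\le c_0rN$ and $\|M^{-1}Q\|\le c_0N$.*

*Proof of Lemma 2.1*: Let $\psi$ be smooth and non-negative, and set $\varphi=(1+r^2D)^{-1}\psi$. Choose a unit vector $v$, at a point $x$, that minimizes $\varphi(v,Jv)$ over the unit tangent bundle. Extend $v$ by $\nabla$-parallel transport along the geodesics from $x$. The second derivative test gives $(D\varphi)(v,Jv)\le0$ at $x$. Hence $\varphi(v,Jv)\ge\psi(v,Jv)\ge0$. So $M^{-1}$ preserves non-negativity of smooth forms and, by duality, of currents.

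The tensor $\nabla^g_v-\nabla_v$ anticommutes with $J$, so its action on 2-forms interchanges invariant and anti-invariant forms. By the Weitzenböck formula, $\Delta=D+A\cdot\nabla+B$, where $A$ and $B$ are smooth tensors and $A$ also interchanges the two types. Expanding the $k$-th power gives

$$L=M+r\mathcal A+r^2\mathcal B,$$

where $r\mathcal A$ collects the terms with exactly one factor $A\cdot\nabla$ and no factor $B$. The operator $\mathcal A$ interchanges the two types. Both $\mathcal A$ and $\mathcal B$ are finite sums of terms $r^lE$, with $E$ a fixed differential operator of order at most $\min(l,2k)$. By (2.1), $\mathcal A^*M^{-1}$ and $\mathcal B^*M^{-1}$ are bounded on $L^2$ uniformly in $r$. So are their adjoints $M^{-1}\mathcal A$ and $M^{-1}\mathcal B$.

Apply $M^{-1}$ to the equation $P+Q=L\tau$. The invariant and anti-invariant parts of the result give

$$\|e\|\le r\|M^{-1}\mathcal Aq\|+c_0r^2\|\tau\|,\qquad \|M^{-1}Q-q\|\le c_0r\|\tau\|.\tag{2.2}$$

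Since $\|\tau\|\le\|p\|+\|q\|+\|e\|$, both bounds follow for small $r$. ∎

### b) Three inequalities

**Lemma 2.2**: *For small $r$ and all $x\in X$,*

$$\|q\|^2\le[T]\cdot[T]+2\|p\|\,\|e\|+\|e\|^2,\tag{2.3}$$

$$r^2\|p\|^2\le c_0\int r^{-2}\mu(B_r(y))\,d\mu(y),\tag{2.4}$$

$$r^{-2}\mu(B_r(x))\le c_0(1+N).\tag{2.5}$$

*Proof of Lemma 2.2*: Each inequality takes one step.

*Step 1*: We have $\tau\wedge\tau=p\wedge p+2p\wedge e+e\wedge e+q\wedge q$, and $p\wedge p\ge0$. Thus

$$*(\tau\wedge\tau)\ge|q|^2-2|p||e|-|e|^2.\tag{2.6}$$

Integration gives (2.3).

*Step 2*: Cover $X$ by balls $B_i$ of radius $r/2$ whose doubles have uniformly bounded overlap. Sobolev's inequality on the doubles, rescaled, gives $\sum_i\sup_{B_i}|\varphi|^2\le c_0r^{-4}\|\varphi\|_r^2$. Hence

$$|P(\varphi)|^2\le c_0r^{-4}\|\varphi\|_r^2\sum_i\mu(B_i)^2\le c_0r^{-4}\|\varphi\|_r^2\int\mu(B_r(y))\,d\mu(y).$$

The last step holds because $B_i\subset B_r(y)$ when $y\in B_i$. Take $\varphi=M^{-1}{*p}$. Then $P(\varphi)=\|p\|^2$ and $\|\varphi\|_r\le c_0\|p\|$, which gives (2.4).

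*Step 3*: Use normal coordinates $z$ on a ball of fixed radius about $x$. If $f$ has coordinate Hessian $H$, then

$$dd^cf(v,w)=H(Jv,w)-H(v,Jw)+(\text{terms linear in }df).$$

The Hessian terms form an invariant 2-form, so $\Pi dd^c$ is a first order operator.

Set $\rho=(r^2+|z|^2)^{1/2}$ and let $J_0$ be the value of $J$ at $x$. For a Euclidean unit vector $v$, the sum $H(v,v)+H(J_0v,J_0v)$ is at least $2r^2\rho^{-4}$ when $f=\log\rho$, and at least $\rho^{-1}$ when $f=\rho$. Since $J-J_0=O(|z|)$, there is a constant $c_1$, independent of $r$ and $x$, with

$$(dd^c\log\rho)(v,Jv)\ge2r^2\rho^{-4}-c_1\rho^{-1},\qquad(dd^c\rho)(v,Jv)\ge\rho^{-1}-c_1.$$

Let $u$ be the product of $\log\rho+c_1\rho$ with a fixed cut-off function that equals 1 near $z=0$. Then

$$P(dd^cu)\ge c_0^{-1}r^{-2}\mu(B_r(x))-c_0.$$

The form $\sigma=\Pi dd^cu$ obeys $|\nabla^j\sigma|\le c_0\rho^{-1-j}$ for $j\le2k$, and so $r^j|\nabla^j\sigma|\le c_0|z|^{-1}$. As $|z|^{-1}$ is locally square integrable in dimension four, $\|\sigma\|_r\le c_0$. Because $T$ is closed, Lemma 2.1 and (2.1) give

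$$P(dd^cu)=-Q(\sigma)\le\|M^{-1}Q\|\,\|M\sigma\|\le c_0N.$$

This proves (2.5). ∎

### c) Proofs of Propositions 1.1 and 1.2

Inequalities (2.4) and (2.5) give $r^2\|p\|^2\le c_0(1+N)$. Insert this and $\|e\|\le c_0rN$ into (2.3) to find

$$N^2\le c_0(1+N)^{3/2}+c_0r^2N^2.$$

Since $N$ is finite, $N\le c_0$ for small $r$. With Lemma 2.1, this gives the first two bullets of Proposition 1.1. As $r\to0$, we have $p\to P$ and $q\to Q$ as distributions. The forms $q$ are bounded in $L^2$, and the forms $p$ are bounded in $L^1$ because $\int\operatorname{tr}p\to\mu(X)$. This gives the third bullet and shows that $Q\in L^2$.

By (2.5), the integrand in (2.4) is now uniformly bounded. If $P$ is diffuse, dominated convergence gives

$$r\|p\|\to0.\tag{2.7}$$

Then $\|p\|\,\|e\|\to0$, and (2.3) yields $\|Q\|^2\le\liminf\|q\|^2\le[T]\cdot[T]$. ∎

## 3. Removing a closed piece

This section proves Proposition 1.3. Let $\tau=p+q+e$ be the forms given by Proposition 1.1.

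### a) The potential

Set

$$m=\operatorname{tr}p,\qquad U=1+(1+\Delta)^{-1}m,\qquad V=\log U.$$

Then $U\ge1$ and $\int U=\int(1+m)\le c_0$. The lower bound for the Green's function gives

$$\int\operatorname{dist}(x,y)^{-2}m(y)\,dy\le c_0U(x).\tag{3.1}$$

Let $h$ be the harmonic form in the class of $T$. Since $\tau$ is closed, $d^*\tau=2d^*\tau^+$, where $\tau^+$ is the self-dual part. So $\tau=h+da$ with $a=2d^*G\tau^+$. As $2p^+=mF$,

$$a=d^*G(mF)+\eta,\qquad\text{where }\eta=2d^*G(q+e)^+\text{ obeys }\|\eta\|+\|\nabla\eta\|\le c_0.$$

The operators $f\mapsto G(fF)$ and $f\mapsto((1+\Delta)^{-1}f)F$ have the same principal symbol, so they differ by an operator of order $-3$. Also $d^*(fF)=-d^cf+f\,d^*F$. Therefore

$$f\mapsto d^*G(fF)+d^c(1+\Delta)^{-1}f$$

has order $-2$, and its kernel is $O(\operatorname{dist}^{-2})$. By (3.1), its value on $m$ is bounded pointwise by $c_0U$. Dividing by $U$ gives

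$$U^{-1}a=-d^cV+\beta,\qquad|\beta|\le c_0+|\eta|.\tag{3.2}$$

### b) The energy bound

The first lemma is the usual Hardy inequality for a positive supersolution.

**Lemma 3.1**: *If $s$ is a $C^1$ function or 1-form, then*

$$\int|s|^2\left(U^{-1}m+|dV|^2\right)\le4\left(\|s\|^2+\|\nabla s\|^2\right).$$

*Proof of Lemma 3.1*: The equation $U+\Delta U=1+m$ gives $U^{-1}m+|dV|^2\le1+\Delta V$. Multiply by $|s|^2$ and integrate by parts. The right side is then at most

$$\|s\|^2+2\int|s||\nabla s||dV|\le\|s\|^2+2\|\nabla s\|^2+\tfrac12\int|s|^2|dV|^2.$$

Move the last term to the left. ∎

**Lemma 3.2**: *For all small $r$, $\int|dV\wedge\tau|\le c_0$.*

*Proof of Lemma 3.2*: Apply Lemma 3.1 with $s=1$ and with $s=\eta$. Since $|\beta|\le c_0+|\eta|/U$ by the derivation of (3.2), and $U\ge1$, this gives

$$\|dV\|\le c_0,\qquad\int|\beta|^2\left(m+|dV|^2\right)\le c_0.\tag{3.3}$$

Apply it also with $s=dU$. Since $|dV|\le|dU|$, the elliptic estimate for $U$ gives $\int|dV|^4\le c_0\|m\|^2\le c_0r^{-2}$. As $\|e\|\le c_0r$,

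$$\int|e||dV|^2\le c_0.\tag{3.4}$$

Now integrate the exact form $d(U^{-1}a\wedge\tau)$ and use (3.2):

$$\int dV\wedge d^cV\wedge\tau+\int U^{-1}\tau\wedge\tau=\int dV\wedge\beta\wedge\tau+\int U^{-1}h\wedge\tau.\tag{3.5}$$

Set $\mathcal E=\int dV\wedge d^cV\wedge p\ge0$. The four terms of (3.5) are estimated in order.

- The first is at least $\mathcal E-c_0$. This follows from (3.4), because $dV\wedge d^cV\wedge q=0$.
- The second is at least $-c_0$, by (2.6) and the bounds in Proposition 1.1.
- The third is at most $c_0(\mathcal E^{1/2}+1)$. Indeed, by (1.1) and Cauchy–Schwarz, $p$ contributes at most $\mathcal E^{1/2}(\int|\beta|^2m)^{1/2}$. The form $q+e$ contributes at most $c_0\|q+e\|(\int|\beta|^2|dV|^2)^{1/2}$. Now use (3.3).
- The fourth is at most $c_0$, because $\tau$ is bounded in $L^1$.

Thus $\mathcal E\le c_0(\mathcal E^{1/2}+1)$, and so $\mathcal E\le c_0$. By (1.1) again,

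$$\int|dV\wedge\tau|\le\mathcal E^{1/2}\Big(\int m\Big)^{1/2}+c_0\|dV\|\,\|q+e\|\le c_0.\qquad∎$$

### c) Proof of Proposition 1.3

*Step 1*: Fix a smooth, non-increasing function $\chi$ that equals 1 on $(-\infty,1]$ and 0 on $[2,\infty)$. For $n=1,2,\dots$, set $\chi_n=\chi(V/n)$. Choose a sequence $r_i\to0$ along which, for every $n$, the forms $\chi_np$ converge weakly as measures. Call the limit $P_n$. Since $V\ge0$, the functions $\chi_n$ increase with $n$, and so

$$0\le P_1\le P_2\le\dots\le P.$$

Hence $P_n$ converges in mass to a non-negative current $P'$, and $P''=P-P'$ is non-negative.

*Step 2*: We show that $P''$ is closed. Let $\alpha$ be a smooth 1-form. Stokes' theorem and Lemma 3.2 give

$$\Big|\int(1-\chi_n)\,\tau\wedge d\alpha\Big|=\Big|\int d\chi_n\wedge\tau\wedge\alpha\Big|\le c_0n^{-1}\sup|\alpha|.$$

The function $1-\chi_n$ is supported where $U\ge\exp(n)$, a set of volume at most $c_0\exp(-n)$. By Cauchy–Schwarz, $q+e$ contributes at most $c_0\exp(-n/2)\sup|d\alpha|$ to the integral on the left. Letting $r_i\to0$ gives

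$$|(P-P_n)(d\alpha)|\le c_0n^{-1}\|\alpha\|_{C^1}.$$

Let $n\to\infty$ to conclude that $P''(d\alpha)=0$.

*Step 3*: We show that $P'$ is diffuse. Let $x$ lie in the support of $P_n$. Then there are points $x_i\to x$ such that the $r=r_i$ version of $U$ is at most $\exp(2n)$ at $x_i$. By (3.1), for each $\delta>0$,

$$\int\big(\delta+\operatorname{dist}(x_i,y)^2\big)^{-1}m(y)\,dy\le c_0\exp(2n).$$

Let $i\to\infty$ and then $\delta\to0$. This shows that $\operatorname{dist}(x,\cdot)^{-2}$ is $\mu$-integrable. Consequently

$$r^{-2}\mu(B_r(x))\le\int_{B_r(x)}\operatorname{dist}(x,\cdot)^{-2}\,d\mu\to0\quad\text{as }r\to0.$$

The trace of $P'$ is at most $\mu$, and it is carried by the union of the supports of the $P_n$. So $P'$ is diffuse. ∎

This completes the proof of Theorem 1.

## 4. The case of arbitrary $b^{2+}$

The same estimates also give the main theorem of [O].

**Theorem 2**: *For any value of $b^{2+}$, an $\omega$-tamed almost complex structure is compatible with some symplectic form.*

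*Proof of Theorem 2*: Suppose not. Hahn–Banach gives a non-negative current $P\ne0$ that vanishes on all closed invariant forms. Redefine $K\sigma$ to be the sum of $2dd^*G\sigma$ and the harmonic part of $\sigma$. This form is closed, and $\Pi K\sigma=\sigma$. The formula $T(\varphi)=P(\varphi-K\Pi\varphi)$ now defines an admissible current $T=P+Q$ that vanishes on all closed forms. Thus $[T]=0$.

Let $T'=P'+Q$ be given by Proposition 1.3. Smooth $T$ and $T'$ as in Section 2 with the same $k$, and mark the forms for $T'$ by primes. Since $p\wedge p'\ge0$,

$$0=\int\tau\wedge\tau'\ge\int q\wedge q'-\|p\|\,\|e'\|-\|p'\|\,\|e\|-\|e\|\,\|e'\|.\tag{4.1}$$

By (2.7), $r\|p'\|\to0$, and so $r\|\tau'\|\to0$. The second inequality in (2.2) then shows that $q'\to Q$ strongly in $L^2$.

The operators $M^{-1}\mathcal A$ are uniformly bounded on $L^2$. They tend to zero on each smooth form, because every term of $\mathcal A$ carries a positive power of $r$. Hence $M^{-1}\mathcal Aq'\to0$, and the first inequality in (2.2) gives $r^{-1}\|e'\|\to0$.

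The right side of (4.1) therefore tends to $\|Q\|^2$, so $Q=0$. Then $0=T(\omega)=P(\omega)>0$, a contradiction. ∎
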